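\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\lk}{lk}
\newcommand{\Sd}[1]{S_{#1}\text{-}\!\depth}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fP}{\mathfrak P}
\newcommand{\kk}{\Bbbk}

\begin{document}
\title{Serre Depth Functions and Deficiency Modules\\ of Powers of Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $I$ be an ideal of a Noetherian local or standard graded ring $R$ with
$\dim R/I=d\geqslant1$, and let $a_r(k)$ be the $r$-th Serre depth of $R/I^k$. We
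show that a table of integers $a_r(k)$, $1\leqslant r\leqslant d$, $k\geqslant1$,
arises in this way if and only if
$$d\geqslant a_1(k)\geqslant\dots\geqslant a_d(k)\geqslant0,\qquad
a_r(k)=a_d(k)\ \text{ for } r>a_d(k),$$
and each $a_r(k)$ is constant for large $k$. For $d\geqslant2$ every such table
comes from a monomial ideal in $2d$ variables, and this number of variables is
optimal. This proves Ficarra's stability conjecture for Serre depth and solves
his realization problem, whose expected answer needs a correction. More
precisely, the dimensions of all lower deficiency modules of the powers of a
monomial ideal can follow any eventually constant pattern. We also show that
these dimensions need not stabilize, even in a polynomial ring.
\end{abstract}

\section{Introduction}
In this paper $R$ is a Noetherian local ring or a standard graded algebra over a
field, and $\m$ is its maximal, respectively irrelevant, ideal. In the graded
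case ideals and modules are homogeneous. For a finitely generated $R$-module
$M\neq0$, the {\it deficiency module} $K^j(M)$ is the (graded) Matlis dual of
$H^j_\m(M)$. For $r\geqslant1$ the {\it $r$-th Serre depth} of $M$ is
$$\Sd r M=\min\{j\mid \dim K^j(M)\geqslant j-r+1\},$$
where $\dim 0=-\infty$. Muta and Terai \cite{MT} introduced this invariant over
polynomial rings, and Ficarra \cite{F} extended it to the present setting. It is
related to Serre's condition $(S_r)$ as depth is to the Cohen-Macaulay property,
and it equals $\depth M$ when $r\geqslant\dim M$. Our purpose is to determine how
the Serre depths of $R/I^k$ can vary with $k$.

For the ordinary depth the answer is known. Brodmann \cite{B} proved that
$\depth R/I^k$ is constant for large $k$. Herzog and Hibi \cite{HH} conjectured
that there is no other restriction, and this was proved by H\`a, Nguyen, Trung
and Trung \cite{HNTT}. Ficarra \cite[Conjecture G]{F} conjectured that all Serre
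depths of $R/I^k$ are eventually constant, and proved it for monomial ideals and
in several other special cases. He also raised the analogue of the Herzog-Hibi
problem. His expectation \cite[Introduction]{F} is that every eventually constant
sequence of vectors $a_1(k)\geqslant\dots\geqslant a_d(k)\geqslant 0$, in which
$a_d(k)=0$ forces $a_1(k)=0$, is the sequence of Serre depths of the powers of a
monomial ideal of dimension $d$. Our main result answers both questions.

\begin{theorem}\label{main}
Let $\kk$ be a field, let $d\geqslant1$, and let $a_r(k)$ be integers for
$1\leqslant r\leqslant d$ and $k\geqslant1$. The following conditions are
equivalent:

\noindent (i) There are a ring $R$ and an ideal $I$ with $\dim R/I=d$ such that
$\Sd r R/I^k=a_r(k)$ for all $r$ and $k$.

\noindent (ii) There is such an ideal which is a monomial ideal of a polynomial
ring over $\kk$ in $\max\{2d,3\}$ variables.

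\noindent (iii) The integers $a_r(k)$ satisfy

(a) $d\geqslant a_1(k)\geqslant\dots\geqslant a_d(k)\geqslant0$ for all $k$;

(b) $a_r(k)=a_d(k)$ whenever $r>a_d(k)$;

(c) for each $r$, the number $a_r(k)$ is constant for large $k$.

\noindent For $d\geqslant2$ the number $2d$ in (ii) cannot be replaced by a
smaller one.
\end{theorem}

Condition (b) excludes, for example, the vector $(3,2,1)$, so Ficarra's
expectation is not correct as stated. The theorem says that nothing else goes
wrong. Condition (c) is his Conjecture G. It is a short consequence of the fact
that the depths of all localizations stabilize at the same time, a fact that
goes back to Rotthaus and \c{S}ega \cite{RS} and Kimura \cite{K}.

The main work is the implication (iii)$\Rightarrow$(ii), for which we prescribe
the deficiency modules themselves. For $d\geqslant2$ set
$$S=\kk[y_1,\dots,y_d,y_1',\dots,y_d'],\qquad \q=(y_1y_1',\dots,y_dy_d').$$
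For $d=1$ set $S=\kk[y_1,y_1',x]$ and $\q=(y_1y_1',x)$. If
$F\subseteq\{1,\dots,d\}$, we regard $\kk[y_F]=\kk[y_i\mid i\in F]$ as the
quotient of $S$ by the remaining variables.

\begin{theorem}\label{def}
For each $k\geqslant1$ let $\mathcal F_k$ be a set of pairs $(j,F)$ with
$F\subseteq\{1,\dots,d\}$ and $|F|\leqslant j<d$. Suppose that $\mathcal F_k$ is
constant for large $k$. Then there is a monomial ideal $I\subset S$ with
$\sqrt I=\q$, whose generators do not depend on $\kk$, such that, disregarding
gradings,
$$K^j(S/I^k)\cong\bigoplus_{F:\ (j,F)\in\mathcal F_k}\kk[y_F]$$
for all $k\geqslant1$ and $0\leqslant j<d$.
\end{theorem}

Over a polynomial ring one always has $\dim K^j(M)\leqslant j$. So every
conceivable eventually constant pattern of the dimensions of the lower deficiency
modules occurs. Recording only the first non-zero deficiency module, one recovers
the theorem of \cite{HNTT}, with the dimension of the ideal prescribed as well.

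Terai and Trung \cite{TT} showed that if $I$ is a squarefree monomial ideal and
the quotient by $I^k$ satisfies $(S_2)$ for one $k\geqslant3$, then the quotients
by all powers of $I$ are Cohen-Macaulay. For general monomial ideals no rigidity
of this kind survives.

\begin{cor}\label{cor}
Let $C_d\subseteq\dots\subseteq C_1$ be sets of positive integers, each finite or
cofinite. There is a monomial ideal $I\subset S$ with $\dim S/I=d$ such that, for
$1\leqslant r\leqslant d$, the ring $S/I^k$ satisfies $(S_r)$ exactly when
$k\in C_r$.
\end{cor}

Section 2 collects the facts on Serre depth and on the ring $S/\q$ that we need.
Theorems \ref{main} and \ref{def} and Corollary \ref{cor} are proved in Section 3.
In Section 4 we answer a third question left open in \cite{F}: the individual
numbers $\dim K^j(R/I^k)$ need not be constant for large $k$ (Theorem \ref{osc}).

\section{Preliminaries}
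Write $R$ in the graded case, or its completion in the local case, as a quotient
of a ring $Q$ of dimension $n$ which is a polynomial ring or a complete regular
local ring, respectively. Put $M'=M$ in the graded case and $M'=\widehat M$ in the
local case. By local duality, $K^j(M)\cong\Ext^{n-j}_Q(M',Q)$, where from now on
we disregard shifts of degree.

For $\fP\in\Supp_QM'$, let $e(\fP)=\dim R/\p$, where $\p$ is the contraction to
$R$ of the image of $\fP$. Then
$$\dim K^j(M)=\sup\{e(\fP)\mid\fP\in\Supp_QK^j(M)\}.$$
If one prefers to measure dimensions over $\widehat R$, one takes
$e(\fP)=\dim Q/\fP$ instead, and all arguments remain the same. Finally, put
$$j_M(\fP)=n-\pd_{Q_\fP}M'_\fP=\depth M'_\fP+\dim Q/\fP .$$

\begin{lem}\label{formula}
For every $r\geqslant1$,
$$\Sd rM=\min\{j_M(\fP)\mid\fP\in\Supp_QM',\ e(\fP)\geqslant j_M(\fP)-r+1\}.$$
In particular, if $R$ is a polynomial ring, then $\Sd rM$ is the least value of
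$\depth M_\fP+\dim R/\fP$ among the primes $\fP\in\Supp M$ with $\depth M_\fP<r$.
\end{lem}
\begin{proof}
The projective dimension of $M'_\fP$ is the largest $i$ with
$\Ext^i_Q(M',Q)_\fP\neq0$. Thus $j_M(\fP)$ is the least $j$ with
$\fP\in\Supp_QK^j(M)$. By definition, $\Sd rM$ is the least $j$ for which some
$\fP\in\Supp_QK^j(M)$ has $e(\fP)\geqslant j-r+1$. This inequality remains true
when $j$ is replaced by $j_M(\fP)\leqslant j$, which gives the formula.
\end{proof}

The next lemma is known, see \cite{RS} and \cite{K}. We include a proof of the
case that we use.

\begin{lem}\label{uniform}
Let $\fa$ be an ideal of $Q$ and $M$ a finitely generated $Q$-module. There is an
integer $k_0$ such that, for every prime $\fP$ of $Q$, the projective dimension of
$(M/\fa^kM)_\fP$ is independent of $k\geqslant k_0$.
\end{lem}
\begin{proof}
Only primes containing $\fa$ matter. Fix such a prime $\p$ and put $D=Q/\p$. The
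module $T_i=\bigoplus_k\Tor_i^Q(\fa^kM,D)$ is finitely generated over the standard
graded $D$-algebra $Q[\fa t]\otimes_QD$, and it vanishes for $i>n$. For large $k$
we have $(T_i)_k=(\fa t)(T_i)_{k-1}$. Hence the image of $(T_i)_k$ in
$\Tor_i^Q(M,D)$ lies in $\fa\Tor_i^Q(M,D)=0$. For large $k$ we therefore have exact
sequences
$$0\to\Tor_i^Q(M,D)\to\Tor_i^Q(M/\fa^kM,D)\to(T_{i-1})_k\to0 .$$
By generic freeness \cite[Theorem 24.1]{Ma}, there is $f\in Q\setminus\p$ such that
all $\Tor_i^Q(M,D)_f$ and $(T_i)_f$ are free over $D_f$. The components of
$(T_i)_f$ are then projective, and their ranks are eventually given by a
polynomial in $k$. So there is $k_\p$ such that for $k\geqslant k_\p$ the modules
$\Tor_i^Q(M/\fa^kM,D)_f$ are projective over $D_f$, and the set of $i$ for which
they are non-zero does not depend on $k$.

A complex of projective modules that is bounded below and has projective homology
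is split, so its homology commutes with base change. Hence, if $k\geqslant k_\p$
and $\fP\in V(\p)\setminus V(f)$, then
$$\Tor_i^Q(M/\fa^kM,\kappa(\fP))\cong\Tor_i^Q(M/\fa^kM,D)\otimes_D\kappa(\fP).$$
Thus $\pd(M/\fa^kM)_\fP$ is independent of $k\geqslant k_\p$. By Noetherian
induction, finitely many of the sets $V(\p)\setminus V(f)$ cover $V(\fa)$. Take for
$k_0$ the largest of the corresponding $k_\p$.
\end{proof}

Now let $S$ and $\q$ be as in Theorem \ref{def}. The ring
$$S/\q=\bigotimes_{i=1}^d\kk[y_i,y_i']/(y_iy_i')$$
is a complete intersection of dimension $d$. It is the Stanley-Reisner ring of the
boundary of the $d$-dimensional cross-polytope. We need two properties of its
monomial quotients. The first is that a single squarefree monomial does no harm.

\begin{lem}\label{one}
Let $A=S/\q$, and let $w\neq1$ be a squarefree monomial which is non-zero in $A$.
Then $K^j(A/(w))=0$ for all $j<d$.
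\end{lem}
\begin{proof}
By symmetry we may assume that $w=y_1\cdots y_t$. The module $A/(w)$ has a
filtration with factors
$$y_1\cdots y_{i-1}A/y_1\cdots y_iA\cong A/(y_1',\dots,y_{i-1}',y_i),
\qquad 1\leqslant i\leqslant t.$$
Each of them is a complete intersection of dimension $d$.
\end{proof}

The second property is that several monomials can produce one deficiency module
in any prescribed position. For a suitable choice of the linear forms, the
complexes in the next proof are the manifolds $B(c-1,p)$ of Klee and Novik
\cite{KN}, who determined their homology.

\begin{lem}\label{piece}
Let $A=S/\q$, let $F\subseteq\{1,\dots,d\}$, and let $|F|\leqslant j<d$. There is a
non-zero proper ideal $\fb$ of $A$, generated by squarefree monomials that do not
depend on $\kk$, such that $K^j(A/\fb)\cong\kk[y_F]$ and $K^i(A/\fb)=0$ for all
$i<d$ with $i\neq j$.
\end{lem}
\begin{proof}
Put $c=j-|F|$ and $p=d-|F|$, so that $0\leqslant c<p$. If $c=0$, take
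$A/\fb=\kk[y_F]$. Assume that $c\geqslant1$. Choose $p$ linear forms $\ell_i$,
$i\notin F$, on $\mathbb R^c$, any $c$ of which are independent. Attach to $y_i$ the
half-space $\{\ell_i>0\}$ and to $y_i'$ the half-space $\{\ell_i<0\}$. Let $\Delta$
be the nerve of these $2p$ half-spaces. No face of $\Delta$ contains both $y_i$ and
$y_i'$, so $\kk[\Delta][y_F]$ is a quotient $A/\fb$ of $A$ by squarefree monomials.

We use the nerve theorem \cite[Section 10]{Bj}: the nerve of a finite family of
open convex sets is homotopy equivalent to their union. In particular,
$\Delta\simeq\mathbb R^c\setminus\{0\}\simeq\mathbb S^{c-1}$.

Let $\sigma$ be a non-empty face of $\Delta$, and let $U$ be the intersection of its
half-spaces. Then $U$ is open and convex, and $0\notin U$. Let $Y$ be the common
kernel of the $p-|\sigma|$ forms $\ell_i$ whose indices do not occur in $\sigma$. The
link of $\sigma$ is the nerve of a covering of $U\setminus Y$ by open convex sets. If
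$Y\cap U=\emptyset$, the link is contractible. If $Y\cap U\neq\emptyset$, then
$Y\neq0$. So there are fewer than $c$ of these forms, and they are independent. All
their sign patterns then occur near a point of $Y\cap U$. Hence the link is the
boundary of a cross-polytope, a sphere of dimension $p-|\sigma|-1$.

By Hochster's formula \cite[Theorem 5.3.8]{BH}, $H^i_\m(\kk[\Delta])$ is a direct sum
of copies of the spaces $\widetilde H^{i-|\sigma|-1}(\lk\sigma;\kk)$, with one copy for
$\sigma=\emptyset$. We have shown that non-empty faces contribute only to $i=p$.
Therefore $K^c(\kk[\Delta])\cong\kk$, and $K^i(\kk[\Delta])=0$ for the other $i<p$. The
assertion follows from $K^i(\kk[\Delta][y_F])\cong K^{i-|F|}(\kk[\Delta])[y_F]$. Note
that $\fb\neq0$, because $K^j(A)=0$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{def}}
Our ideals lie between two consecutive powers of a complete intersection ideal.
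Particular ideals of this shape appear in the examples of \cite{HH} and
\cite{HNTT}. The first lemma reduces the computation of their powers to a single
graded component. For a submodule $E$ of an algebra, $E^k$ denotes the submodule
spanned by the products of $k$ elements of $E$.

\begin{lem}\label{squeeze}
Let $S$ be a polynomial ring over a field, and let $\q$ be generated by a
homogeneous regular sequence of length $h$. Put $A=S/\q$, $d=\dim A$ and
$$G=\bigoplus_{i\geqslant0}\q^i/\q^{i+1}=A[U_1,\dots,U_h].$$
Let $N\geqslant1$, and let $E\subseteq G_N$ be an $A$-submodule with
$EG_{N+1}=G_{2N+1}$. Let $I$ be the preimage of $E$ in $\q^N$. Then
$\q^{Nk}/I^k\cong G_{Nk}/E^k$ for all $k\geqslant1$. If $I$ is homogeneous, then
$$K^j(S/I^k)\cong K^j(G_{Nk}/E^k)\quad\text{for all } j<d .$$
\end{lem}
\begin{proof}
Since $\q^{N+1}\subseteq I$, the ideal $I\q^{N+1}$ contains $\q^{2N+2}$. By hypothesis
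it maps onto $G_{2N+1}$, so $I\q^{N+1}=\q^{2N+1}$. By induction,
$$\q^{Nk+1}=I^{k-1}\q^{N+1}\subseteq I^k\subseteq\q^{Nk}.$$
The image of $I^k$ in $G_{Nk}$ is $E^k$. Hence there is an exact sequence
$$0\to G_{Nk}/E^k\to S/I^k\to S/\q^{Nk}\to0 .$$
The ring $S/\q^{Nk}$ is filtered by free $A$-modules, so it is Cohen-Macaulay of
dimension $d$. Thus $\Ext^i_S(S/\q^{Nk},S)=0$ for $i>h$, and the long exact sequence
of $\Ext$ gives the last assertion.
\end{proof}

Next we show that the quotients $G_{Nk}/E^k$ can imitate the quotients of a
truncated polynomial ring by the powers of any submodule containing $1$.

\begin{lem}\label{homog}
Let $A$ be a ring and $G=A[U_1,\dots,U_h]$ with $h\geqslant2$. Let $V$ be an
$A$-submodule of $B=A[z]/(z^{m+1})$ containing $1$, and put $N=2m+1$. There is a
submodule $E\subseteq G_N$ such that $EG_{N+1}=G_{2N+1}$ and
$$G_{Nk}/E^k\cong B/V^k\quad\text{for all } k\geqslant1 .$$
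If $V$ is generated by elements $w_iz^{e_i}$ with $w_i\in A$, then $E$ is generated by
monomials in $U_1,\dots,U_h$ and by products of such monomials with the $w_i$.
\end{lem}
\begin{proof}
Put $P=A[z,U_3,\dots,U_h]$. The substitution $U_1=1$, $U_2=z$ identifies $G_e$ with
the module $P_{\leqslant e}$ of polynomials of degree at most $e$, compatibly with
products. Let $\fd=(z^{m+1},U_3,\dots,U_h)$. Then $P/\fd=B$, and $\fd$ contains all
monomials of degree greater than $m$. Let $E$ be the preimage of $V$ under the
surjection $P_{\leqslant N}\to B$. It contains $1$ and $\fd\cap P_{\leqslant N}$, and it
has generators of the asserted form.

A monomial of degree at most $2N+1$ either lies in $P_{\leqslant N+1}$ or has a factor
of degree $N$. Such a factor lies in $E$. Hence $EG_{N+1}=G_{2N+1}$.

Since $E^k$ maps onto $V^k$, it remains to show that $E^k$ contains every monomial
$\mu\in\fd$ of degree $e\leqslant Nk$. If $e\leqslant N$, then $\mu\in E\subseteq E^k$.
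Otherwise put $l=\lceil e/N\rceil$, so that $2\leqslant l\leqslant k$. Then
$$N\geqslant\frac el\geqslant\frac{N(l-1)+1}{l}\geqslant\frac{N+1}2=m+1 .$$
Write $\mu$ as a product of $l$ monomials of degree $\lfloor e/l\rfloor$ or
$\lceil e/l\rceil$. Each of them lies in $\fd\cap P_{\leqslant N}$. Therefore
$\mu\in E^l\subseteq E^k$.
\end{proof}

The third lemma is the central step. It keeps the generators of an ideal apart in
the low powers of $V$ and brings them together at a chosen power.

\begin{lem}\label{grid}
Let $A$ be a ring and $\Gamma$ a finite set. For $\gamma\in\Gamma$, let $\fb_\gamma$ be
the ideal generated by a non-empty finite set $W_\gamma\subseteq A$. Let
$\Lambda_\gamma$ be a set of the form $\{t\}$ or $\{t,t+1,\dots\}$, where $t\geqslant1$
depends on $\gamma$. Put $W=\bigcup_\gamma W_\gamma$. Then there are $m\geqslant0$ and a
submodule $V$ of $B=A[z]/(z^{m+1})$, containing $1$ and generated by elements of the
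forms $z^e$ and $wz^e$ with $w\in W$, such that
$$B/V^k\cong D_k\oplus\bigoplus_{\gamma:\ k\in\Lambda_\gamma}A/\fb_\gamma
\quad\text{for all }k\geqslant1 .$$
Here $D_k$ is a finite direct sum of modules of the forms $A$ and $A/(w)$, $w\in W$.
\end{lem}
\begin{proof}
If $\Gamma$ is empty, take $m=0$ and $V=B$. Otherwise we first work with many
variables, and then reduce their number to one.

Fix $\gamma$ and let $t=\min\Lambda_\gamma$. Make a list $(w_1,t_1),\dots,(w_s,t_s)$ of
the pairs $(w,t)$, $w\in W_\gamma$, and add the pair $(1,t+1)$ if
$\Lambda_\gamma=\{t\}$. Then
\begin{equation}\label{pattern}
\sum_{i:\ t_i\leqslant k}(w_i)=
\begin{cases}0&\text{if }k<t,\\ \fb_\gamma&\text{if }k\in\Lambda_\gamma,\\
A&\text{otherwise.}\end{cases}
\end{equation}
Consider the grid $\Omega_\gamma=\prod_{i=1}^s\{1,\dots,t_i\}$, and take a variable
$z_\omega$ for each $\omega\in\Omega_\gamma$. For $1\leqslant i\leqslant s$ and a non-empty
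set $\alpha\subseteq\{1,\dots,t_i\}$, put
$$\mu_{i,\alpha}=\prod_{\omega:\ \omega_i\in\alpha}z_\omega,\qquad
\nu_\gamma=\prod_{\omega\in\Omega_\gamma}z_\omega .$$
If $\alpha$ is the whole set, then $\mu_{i,\alpha}=\nu_\gamma$. The monomials
$\mu_{i,\alpha}$ with $\alpha$ a proper subset are distinct from each other and from
$\nu_\gamma$. We call
$$w_i\mu_{i,\{1\}},\ \mu_{i,\{2\}},\ \dots,\ \mu_{i,\{t_i\}}$$
the {\it slices} of $\Omega_\gamma$ in direction $i$.

Use disjoint sets of variables for different $\gamma$. Let $Z$ be the set of all these
variables, let $b=\max_\gamma|\Omega_\gamma|$, and put $B_0=A[Z]/(Z)^{b+1}$. Let
$\fd\subseteq B_0$ be the ideal spanned by the monomials that divide no $\nu_\gamma$. Let
$V_0\subseteq B_0$ be the $A$-span of $1$, of $\fd$, and of all slices. Then $V_0^k$ is
spanned by $1$, by $\fd$, and by the products of at most $k$ slices.

A product of slices from different grids lies in $\fd$. Two slices of one grid in
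different directions have a variable in common, so their product lies in $\fd$. So
does the square of a slice. Modulo $\fd$ there remain only the products of distinct
slices of one grid in one direction. Such a product has $|\alpha|$ factors, and it
equals $w_i\mu_{i,\alpha}$ if $1\in\alpha$ and $\mu_{i,\alpha}$ if $1\notin\alpha$.
Consequently,
$$B_0/V_0^k\cong\bigoplus_\mu A/\fa_{k,\mu},$$
where $\mu$ runs over the monomials that divide some $\nu_\gamma$, and the ideals
$\fa_{k,\mu}$ are as follows.
\begin{itemize}
\item If $\mu=\nu_\gamma$, then $\fa_{k,\mu}$ is the ideal \eqref{pattern}.
\item If $\mu=\mu_{i,\alpha}$ with $\alpha$ proper, then $\fa_{k,\mu}$ is $0$ for
$k<|\alpha|$, and it is $(w_i)$ or $A$ for $k\geqslant|\alpha|$.
\item If $\mu=1$, then $\fa_{k,\mu}=A$. In all other cases $\fa_{k,\mu}=0$.
\end{itemize}
So $B_0/V_0^k$ has the required form.

Finally, write $Z=\{z_1,\dots,z_p\}$, and put $g=(b+1)^p$ and $m=(b+1)g-1$. Substitute
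$z_i\mapsto z^{g+(b+1)^{i-1}}$. A monomial $z_1^{\beta_1}\cdots z_p^{\beta_p}$ of degree
$e$ goes to the power of $z$ with exponent
$$eg+\sum_{i=1}^p\beta_i(b+1)^{i-1}.$$
If $e>b$, this exponent exceeds $m$. If $e\leqslant b$, the sum on the right is an
expansion in base $b+1$ and is less than $g$. In that case the exponent is at most
$m$ and determines the monomial. We thus obtain an embedding of $A$-algebras
$B_0\to B$ which carries the monomial basis of $B_0$ into that of $B$. Let $V$ be the
image of $V_0$. Then $B/V^k$ is the direct sum of $B_0/V_0^k$ and a free $A$-module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{def}]
Put $A=S/\q$. Choose $t_0$ such that $\mathcal F_k=\mathcal F_{t_0}$ for
$k\geqslant t_0$. Let $\Gamma$ be the set of triples $\gamma=(t,j,F)$ with
$1\leqslant t\leqslant t_0$ and $(j,F)\in\mathcal F_t$. Put $\Lambda_\gamma=\{t\}$ if
$t<t_0$, and $\Lambda_\gamma=\{t_0,t_0+1,\dots\}$ if $t=t_0$. For each $k$, the triples
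with $k\in\Lambda_\gamma$ correspond bijectively to the elements of $\mathcal F_k$. Let
$\fb_\gamma$ be the ideal that Lemma \ref{piece} attaches to $(j,F)$, and let $W_\gamma$
be its set of minimal monomial generators in $A$.

The ideal $\q$ is generated by a regular sequence of $h\geqslant2$ monomials. Lemmas
\ref{grid} and \ref{homog} provide $N$ and $E\subseteq G_N$ such that
$EG_{N+1}=G_{2N+1}$ and
$$G_{Nk}/E^k\cong D_k\oplus\bigoplus_{\gamma:\ k\in\Lambda_\gamma}A/\fb_\gamma .$$
The generators of $E$ lift to monomials of $S$. So the preimage $I$ of $E$ in $\q^N$
is a monomial ideal, and the construction does not depend on $\kk$. Since
$\q^{N+1}\subseteq I\subseteq\q^N$, we have $\sqrt I=\q$.

Let $j<d$. Then $K^j(D_k)=0$, by Lemma \ref{one} and because $A$ is Cohen-Macaulay.
Lemmas \ref{squeeze} and \ref{piece} now give
$$K^j(S/I^k)\cong\bigoplus_{\gamma:\ k\in\Lambda_\gamma}K^j(A/\fb_\gamma)
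\cong\bigoplus_{F:\ (j,F)\in\mathcal F_k}\kk[y_F].\qedhere$$
\end{proof}

The last lemma gives the lower bound on the number of variables.

\begin{lem}\label{sharp}
Let $J$ be a monomial ideal of $P=\kk[x_1,\dots,x_n]$ all of whose associated primes
have dimension $d\geqslant2$. If $n<2d$, then $\depth P/J\geqslant2$.
\end{lem}
\begin{proof}
Clearly $H^0_\m(P/J)=0$. For $a\in\mathbb Z^n$ put $\tau=\{i\mid a_i<0\}$. Takayama's
formula \cite{T} states that
$$H^i_\m(P/J)_a\cong\widetilde H^{i-|\tau|-1}(\Delta_a;\kk),$$
where $\Delta_a$ consists of the sets $\sigma\subseteq\{1,\dots,n\}\setminus\tau$ with
$x^a\notin JP[x_i^{-1}\mid i\in\sigma\cup\tau]$.

Write $J=\bigcap_\lambda J_\lambda$, where $J_\lambda$ is a monomial ideal primary to
$(x_i\mid i\notin F_\lambda)$ and $|F_\lambda|=d$. Then $\sigma\in\Delta_a$ if and only
if, for some $\lambda$, we have $\sigma\cup\tau\subseteq F_\lambda$ and
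$\prod_{i\notin F_\lambda}x_i^{a_i}\notin J_\lambda$. So $\Delta_a$ is either void or a
union of simplices $F_\lambda\setminus\tau$ with $\tau\subseteq F_\lambda$.

If $\tau=\emptyset$, any two of these simplices meet, because $n<2d$. Hence
$\widetilde H^0(\Delta_a;\kk)=0$. If $|\tau|=1$, the simplices are non-empty, so
$\widetilde H^{-1}(\Delta_a;\kk)=0$. Larger sets $\tau$ do not contribute to $H^1_\m$.
Thus $H^1_\m(P/J)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(i)\Rightarrow(iii)$. Fix $k$, and put $M=R/I^k$ and $t=\depth M$. We have
$K^j(M)=0$ for $j<t$, $K^t(M)\neq0$ and $\dim K^d(M)=d$. By the definition of Serre
depth,
$$d\geqslant a_1(k)\geqslant\dots\geqslant a_d(k)\geqslant t,\qquad
a_r(k)=t\ \text{ for } r>t .$$
It follows that $a_d(k)=t$, and we get (a) and (b). By Lemma \ref{formula}, the Serre
depths of $M$ depend only on the function $\fP\mapsto\pd M'_\fP$. By Lemma
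\ref{uniform}, this function is independent of $k$ for large $k$. This proves (c).

\noindent
$(iii)\Rightarrow(ii)$. Put $a_0(k)=d$, and call $s\in\{1,\dots,d\}$ a {\it drop} at
$k$ if $a_s(k)<a_{s-1}(k)$. For a drop $s$ we have $a_s(k)-s+1\geqslant0$. Indeed,
otherwise $s-1>a_s(k)\geqslant a_d(k)$, and (b) would give
$a_{s-1}(k)=a_d(k)\leqslant a_s(k)$.

Let $\mathcal F_k$ consist of the pairs
$$\bigl(a_s(k),\ \{1,\dots,a_s(k)-s+1\}\bigr),\qquad s\text{ a drop at }k .$$
By (a) and (c), these sets satisfy the hypotheses of Theorem \ref{def}. Let $I$ be
the resulting ideal. For $j<d$, the module $K^j(S/I^k)$ is zero unless $j=a_s(k)$ for
a drop $s$, and then it has dimension $j-s+1$. This is at least $j-r+1$ exactly when
$s\leqslant r$. Therefore
$$\Sd rS/I^k=\min\bigl(\{d\}\cup\{a_s(k)\mid s\leqslant r\text{ is a drop at }k\}\bigr)
=a_r(k).$$

\noindent
$(ii)\Rightarrow(i)$ is clear.

For the last assertion let $d\geqslant2$. The constant table $(d,1,\dots,1)$ satisfies
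(iii). Suppose that a monomial ideal $J\subset P$ of dimension $d$ realizes it. Since
$\Sd1P/J=d$, Lemma \ref{formula} shows that all associated primes of $J$ have
dimension $d$. Moreover, $\depth P/J=1$. By Lemma \ref{sharp}, the ring $P$ has at
least $2d$ variables.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Put $a_r(k)=d$ if $k\in C_r$, and $a_r(k)=d-1$ otherwise. This table satisfies (iii),
and the ideal $I$ constructed for it above has radical $\q$. Hence $S/I^k$ is
equidimensional of dimension $d$. By Lemma \ref{formula}, $\Sd rS/I^k=d$ if and only
if every localization of $S/I^k$ of depth less than $r$ is Cohen-Macaulay. This is
the condition $(S_r)$.
\end{proof}

\section{Deficiency modules of large powers}
Ficarra \cite[Introduction]{F} observed that his conjecture would follow if each
number $\dim K^j(R/I^k)$ were constant for large $k$, and he left this stronger
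statement open. We show that it fails for a homogeneous ideal in a polynomial ring.
The source of the oscillation is a torsion line bundle on an abelian surface, an idea
due to Cutkosky and Herzog \cite{CH}, who used it to disprove tameness of local
cohomology; see also \cite{CCHS}. The following lemma transfers such behaviour from
the components of a graded algebra to the powers of an ideal.

\begin{lem}\label{family}
Let $A$ be a polynomial ring over a field in $d$ variables. Let $\fa$ be a
bihomogeneous ideal of $A[T]=A[T_1,\dots,T_s]$, and let $L_k$ be the component of
$T$-degree $k$ of $A[T]/\fa$. Let $N\geqslant3$ be larger than the $T$-degrees of a set
of generators of $\fa$. Then there is a homogeneous ideal $I$ of $S=A[T,z]$, with
radical $(T,z)$, such that
$$K^j(S/I^k)\cong K^j(L_{Nk-1})\quad\text{for all }k\geqslant1\text{ and }j<d .$$
\end{lem}
\begin{proof}
We apply Lemma \ref{squeeze} with $\q=(T,z)$. Thus $G=A[T,z]$, graded by the degree in
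$T$ and $z$. Put
$$E=A[T]_N+z\,\fa_{N-1}+z^2G_{N-2}.$$
A monomial of degree $2N+1$ is divisible by $z^N$ or by a monomial of degree $N$ in
$T$. Hence $EG_{N+1}=G_{2N+1}$.

Since $N\geqslant3$, every integer $e$ with $2\leqslant e\leqslant Nk$ is a sum of $k$
elements of $\{0,2,3,\dots,N\}$. So $E^k$ contains all monomials of degree $Nk$ that are
divisible by $z^2$. We also have $\fa_{N-1}A[T]_{N(k-1)}=\fa_{Nk-1}$, by the choice of
$N$. It follows that
$$E^k=A[T]_{Nk}+z\,\fa_{Nk-1}+z^2G_{Nk-2}.$$
Therefore $G_{Nk}/E^k\cong L_{Nk-1}$. The preimage of $E$ in $\q^N$ is homogeneous,
because $\fa$ is bihomogeneous.
\end{proof}

\begin{theorem}\label{osc}
There is a homogeneous ideal $I$ in a polynomial ring $S$ over $\mathbb C$, whose
radical is generated by variables, such that $K^2(S/I^k)$ has length $2$ for all odd
$k$ and is zero for all even $k$.
\end{theorem}
\begin{proof}
Let $X$ be a complex abelian surface, $\mathcal H$ the third power of an ample line
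bundle on $X$, and $\mathcal P\in\operatorname{Pic}^0(X)$ a line bundle of order $2$. We
use the following standard facts \cite[Sections 8, 16 and 17]{Mu}. The bundles
$\mathcal H$ and $\mathcal B=\mathcal H\otimes\mathcal P$ are very ample. The group $H^1$
vanishes for ample line bundles, for their inverses, and for non-trivial elements of
$\operatorname{Pic}^0(X)$. Finally, $H^1(X,\mathcal O_X)=\mathbb C^2$.

Let $A$ be the symmetric algebra of $H^0(X,\mathcal H)$, so that $d=\dim A>2$. Let
$T_1,\dots,T_s$ be variables corresponding to a basis of $H^0(X,\mathcal B)$, and let
$\fa$ be the kernel of the natural map
$$A[T]\to\bigoplus_{i,k\geqslant0}H^0(X,\mathcal H^i\otimes\mathcal B^k).$$
Since $\mathcal B$ is globally generated, the sheaf on $\operatorname{Proj}A$ associated
with $L_k$ is the line bundle $\mathcal B^k$ on $X$. Hence
$$H^2_\m(L_k)\cong\bigoplus_{i\in\mathbb Z}H^1(X,\mathcal H^{i+k}\otimes\mathcal P^k)
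=H^1(X,\mathcal P^k).$$
This space has dimension $2$ for even $k$ and is zero for odd $k$. Now apply Lemma
\ref{family} with a large odd integer $N$. The number $Nk-1$ is even exactly when $k$
is odd, and the theorem follows.
\end{proof}

\end{document}
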